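# Bound states in a thermal gas: a proof of the S-matrix formula for the pressure in a scalar field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pressure of a relativistic gas at the coupling where a two-particle bound state appears. For a weakly coupled scalar quantum field theory (QFT) in 1+1 dimensions we sum all Feynman diagrams, with no cutoff, no unitarization scheme and no assumption of integrability. We prove that the exact pressure equals the S-matrix expression built from the physical mass $m$, the bound state and the exact phase shift, up to $O(e^{-(3-\varepsilon)m/T})$. The error is uniform across the critical coupling, and $\varepsilon>0$ is arbitrary at sufficiently weak coupling. The bound-state and scattering terms jump at the critical coupling, but their sum is analytic there. For the one-loop unitarized $\varphi^4$ model in 3+1 dimensions we also improve the known continuity to analyticity, and we show that the effective weight of the bound state vanishes logarithmically at high temperature.

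*Keywords:* Bound states, S-matrix formalism, Thermal field theory, Bethe–Salpeter equation

---

Light nuclei emerge from heavy-ion fireballs whose temperature is far above their binding energies, and yet their yields look thermal [1]. The thermodynamic weight of such a state is usually computed with the S-matrix formula of Beth and Uhlenbeck [2] and of Dashen, Ma and Bernstein [3].

Samanta and Giacosa inserted unitarized scalar amplitudes into this formula [4–6]. They found that the pressure is continuous when a bound state forms, and that scattering cancels part of the bound-state term. A similar compensation is known in potential scattering [7] and for hadronic molecules [8].

In these field-theory calculations the amplitude is approximate and the formula is assumed. Its general derivation in QFT is formal. It has been checked against the Bethe ansatz in integrable models, in perturbation theory and at large $N$ [9–11], and the lack of a sharp statement beyond integrability was stressed recently [12]. We know of no proof with an error bound in an interacting continuum relativistic QFT. Here we give one, in a theory that has a bound-state threshold.

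We work in 1+1 dimensions with the Lagrangian

$$
\mathcal L=\tfrac12(\partial_\mu\varphi)^2-\tfrac12m_0^2\varphi^2+\sum_{a=1,2}z_a:\!\cos\alpha_a\varphi\!:\,,\qquad 0<\alpha_1<\alpha_2<\sqrt{2\pi}. \tag{1}
$$

Normal ordering refers to the free vacuum, and we set $m_0=1$. The potential contains $\lambda\varphi^4/4!+h\varphi^6/6!$ with

$$
\lambda=-\sum_a z_a\alpha_a^4,\qquad h=\sum_a z_a\alpha_a^6 .
$$

These two couplings are independent, and the tree-level amplitude is $A=-\lambda$, as in Refs. [4,5].

We fix $\mu\in[5/2,3)$, put $\kappa_0=\mu/3$, and choose $0<\epsilon<1-\kappa_0$. Constants $c$ depend only on $\mu$, $\epsilon$ and $\alpha_a$. The quantity $|z|=|z_1|+|z_2|$ is taken small in terms of the same parameters.

Let $x=(x^0,x^1)$ be a Euclidean point, $\beta=1/T$ and $b=(\beta,0)$. The free propagator is $C(x)=K_0(|x|)/2\pi$. A superscript $\beta$ on a propagator denotes periodization, $C^\beta(x)=\sum_jC(x+jb)$. An ideal gas of mass $E$ has the pressure

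$$
P_0(E)=-T\int\frac{dp}{2\pi}\ln\left[1-e^{-\beta\sqrt{p^2+E^2}}\right]=\sum_{j\ge1}f_{j\beta}(E),\qquad f_\beta(E)=\frac{E\,K_1(\beta E)}{\pi\beta}. \tag{2}
$$

The free thermal average of $n$ vertices $:\!e^{iq_i\varphi(x_i)}\!:$ is

$$
\exp\Big[-\sum_{i<j}q_iq_jC^\beta(x_i-x_j)-\tfrac12\sum_iq_i^2\sum_{j\neq0}C(jb)\Big].
$$

Let $\psi_n^\beta$ be its connected part, summed over $q_i=\pm\alpha_a$ with weights $z_a/2$. The exact pressure, with its vacuum value subtracted, is

$$
P(T)=P_0(1)+\sum_{n\ge1}\frac1{n!}\Big(\int\psi_n^\beta-\int\psi_n^\infty\Big). \tag{3}
$$

One vertex is held fixed. The others are integrated over the thermal cylinder in the first term and over the plane in the second.

Expanding the exponential gives the Feynman graphs. Every vertex has even degree. Hence, for any set of vertices, the number of lines leaving it plus the number of external legs attached to it is even. We call this the parity rule.

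## Resummation

The convergence of series such as Eq. (3) is known [13,14]. We need more, namely a bound on sums of graphs in which every time slice cuts several lines. The idea of obtaining such bounds from analyticity in an auxiliary parameter is due to Spencer [15]. We implement it by replacing every propagator with $e^{\kappa|x^0|}C(x)$, where $\kappa$ is complex and $\operatorname{Re}\kappa\le\kappa_0$. The physical theory is $\kappa=0$.

*Convergence.* We adapt the argument of Brydges and Kennedy [14]. The deformed propagator is $\int_0^\infty\dot C_\tau\,d\tau$, where

$$
\dot C_\tau(x)=e^{\kappa|x^0|}\int\frac{dp}{4\pi}\cos(px^1)\,e^{-\sqrt{p^2+1}\,(|x^0|+\tau)} .
$$

Its real part is positive definite, because $\cos(x^0\operatorname{Im}\kappa)$, $\cos(px^1)$ and $e^{-(\sqrt{p^2+1}-\operatorname{Re}\kappa)|x^0|}$ all are. Periodization preserves this property.

Take a set $I$ of vertices with fixed charges and distinct positions. Let $\psi_\tau(I)$ be the connected part computed with the propagator $\int_0^\tau\dot C_{\tau'}d\tau'$. Differentiating a line either leaves a graph connected or splits it in two, so

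$$
\partial_\tau\psi_\tau(I)=-Q_\tau\psi_\tau(I)-\frac12\sum_{\emptyset\ne J\subsetneq I}\psi_\tau(J)\,\psi_\tau(I\setminus J)\sum_{i\in J,\,j\in I\setminus J}q_iq_j\dot C^\beta_\tau(x_i-x_j),
$$

$$
Q_\tau=\tfrac12\sum_{i,j\in I}q_iq_j\dot C_\tau^\beta(x_i-x_j)-\tfrac12\sum_{i\in I}q_i^2\,\dot C_\tau(0).
$$

Put $w(\tau)=e^{\alpha_2^2K_0(\tau)/4\pi}\ge1$. Positivity gives $|\exp(-\int_{\tau'}^\tau Q)|\le[w(\tau')/w(\tau)]^{|I|}$. For $|I|\ge2$ we have $\psi_0(I)=0$, so $\tilde\psi_\tau(I)=w(\tau)^{|I|}|\psi_\tau(I)|$ obeys

$$
\tilde\psi_\tau(I)\le\frac{\alpha_2^2}{2}\int_0^\tau d\tau'\sum_J\tilde\psi_{\tau'}(J)\,\tilde\psi_{\tau'}(I\setminus J)\sum_{i\in J,\,j\in I\setminus J}|\dot C^\beta_{\tau'}(x_i-x_j)| .
$$

For a single vertex $\tilde\psi_\tau\le Bw(\tau)$. Here $B=1$ for $\kappa=0$ and any $\beta$, and $B\le c$ for any allowed $\kappa$ and $\beta\ge1$.

Define $u_\tau=\alpha_2^2\int_0^\tau w^2\sup_\kappa|\dot C_{\tau'}|\,d\tau'$. Induction on $|I|$ gives $\tilde\psi_\tau(I)\le B^{|I|}\sum_{\rm trees}\prod u^\beta_\tau$ for $|I|\ge2$. Indeed, differentiating the tree sum splits a tree at one edge, and the factor $w^2$ covers the cases in which $J$ or its complement is a single vertex. With $u=u_\infty$ we obtain

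$$
|\psi_n^\beta|\le(B|z|)^n\sum_{\rm trees}\ \prod_{(ij)}u^\beta(x_i-x_j). \tag{4}
$$

We have $|\dot C_\tau(x)|\le e^{\kappa_0|x^0|}K_1(\sqrt{x^2+\tau^2})/2\pi$ and $w^2\le c(1+\tau^{-\sigma})$, with $\sigma=\alpha_2^2/2\pi<1$. Thus $u=O(|x|^{-\sigma})$ at the origin, and $e^{\epsilon|x|}u\in L^1\cap L^2$. There are $n^{n-2}$ trees, so Eq. (3) converges. At $\kappa=0$ it does so in a complex neighbourhood of $z=0$ that is independent of $T$.

*Vacuum kernels.* Let $W_2$ and $W_4$ be the sums of connected graphs with two and four legs, with the free external propagators removed. The full propagator $G$, the self-energy $\Pi$, the amputated four-point function $\Gamma$ and the Bethe–Salpeter kernel $V$ satisfy

$$
\begin{aligned}
G&=C+CW_2C, & \Pi&=W_2-W_2CW_2+\dots,\\
\Gamma&=(1-\Pi C)^{\otimes4}W_4, & V&=\Gamma-\tfrac12\Gamma\,GG\,\Gamma+\dots
\end{aligned}\tag{5}
$$

No graph of $\Pi$ or $V$ can be disconnected by cutting one line. In a graph of $V$, cutting two lines cannot separate the incoming legs from the outgoing ones.

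For any such sum $F$ we define a majorant $F^*$. Fix the positions of all vertices and the attachment of the legs, sum the graphs, and take the supremum of the modulus over $\kappa$. Then integrate the vertices that carry no leg, and sum over attachments and orders. The result is a positive measure in the leg positions. We set

$$
\|F\|=\int F^*e^{\epsilon\,\mathrm{diam}}+\sum_{i<j}\|F^*_{ij}\|_{L^2}.
$$

Here one leg is fixed and "diam" is the diameter of the set of leg positions. The function $F^*_{ij}$ is the density of $x_i-x_j$, without the point mass at $x_i=x_j$.

Two distinct vertices of a tree are joined by a chain of factors $u$. Equation (4) therefore gives $\|W_2\|,\|W_4\|\le c|z|$.

Put $C^*=e^{\kappa_0|x^0|}C$ and $G^*=C^*+C^*W_2^*C^*$. Then $e^{\epsilon|x|}G^*\in L^p$ for all $1\le p<\infty$, and $G^*\le c$ for $|x|\ge1$.

Now join two kernels by one or two propagators. At fixed internal shapes, their relative displacement $y$ carries a weight of at most $G^*(y)$ or $G^*(y)G^*(y+y')$. By Hölder's inequality, the $L^1$ and $L^2$ norms of this weight, including the factor $e^{\epsilon|y|}$, are bounded uniformly in $y'$. The joined kernel thus has norm at most $c\|F\|\|F'\|$. The series in Eq. (5) converge, and

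$$
\|\Pi\|,\ \|V\|\le c|z|. \tag{6}
$$

*Decay from irreducibility.* A graph depends on $\kappa$ only through $e^{\kappa L}$, where

$$
L=\sum_{\rm lines}|\Delta x^0|=\int dt\;(\text{number of lines crossing the time }t).
$$

Let $F(\kappa)$ be a sum of graphs at fixed, distinct vertex positions, all with $L\ge L_0$. This sum converges absolutely, so $e^{-\kappa L_0}F(\kappa)$ is bounded and analytic in the half-plane $\operatorname{Re}\kappa\le\kappa_0$. The maximum principle for a half-plane gives

$$
|F(0)|\le e^{-\kappa_0L_0}\sup_\kappa|F(\kappa)|. \tag{7}
$$

In $\Pi$, a slice between the two legs cuts at least three lines, by the parity rule.

For $V$, let $X,X'$ be the midpoints of the incoming and outgoing pairs, and $\xi,\xi'$ their relative coordinates. A slice cuts at least four lines if it separates the two pairs, three if it isolates one leg, and two if it splits both pairs. A slice of each type contributes at most 4, 3 and 2, respectively, to $4|X^0-X'^0|+|\xi^0|+|\xi'^0|$ per unit time. This combination is therefore a lower bound for $L$.

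Equations (6) and (7) now give, in the physical theory,

$$
\int|\Pi|\,e^{\mu|x^0|+\epsilon|x|}\le c|z|,\qquad
\int|V|\,e^{\kappa_0(4|X^0-X'^0|+|\xi^0|+|\xi'^0|)+\epsilon\,\mathrm{diam}}\le c|z|. \tag{8}
$$

## Bound state

We isolate the threshold singularity as in the work of Spencer and Zirilli [16] and of Dimock and Eckmann [17] on polynomial interactions. For a rotation-invariant function we write $\hat F=\int d^2x\,e^{Ex^0}F(x)$. It depends only on $s=E^2$.

By Eq. (8), $\hat\Pi$ is analytic and $O(z)$ for $|\operatorname{Re}E|\le\mu$. Rouché's theorem then gives

$$
\hat G=\frac1{1-s-\hat\Pi(s)}=\frac Z{m^2-s}+G_c(s).
$$

The physical mass $m$ and the residue $Z$ are analytic in the couplings and equal $1+O(z)$. The function $G_c$ is analytic in the same strip and bounded by $c/(1+|s|)$.

At total energy $E$, the Bethe–Salpeter equation reads $\Gamma_E=V_E+\frac12V_E\,r_E\,\Gamma_E$. Here $V_E(\xi,\xi')$ is the transform of $V$ in $X'-X$, and

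$$
r_E(\rho)=\int d^2R\;e^{ER^0}\,G(R+\rho/2)\,G(R-\rho/2),
$$

where $\rho$ is the difference of the adjacent relative coordinates. We use the norm $\|r\|=\sup_\rho|r(\rho)|e^{-\kappa_0|\rho^0|-\epsilon|\rho^1|/2}$. By Eq. (8), each factor $V_Er$ in a chain or a trace costs at most $c|z|\,\|r\|$.

Consider first the terms of $r_E$ that contain $G_c$. In the momentum integral, route three quarters of the total momentum through $G_c$ and one quarter through the other propagator. No singularity is met, and the growth in $\rho$ is at most $e^{|\operatorname{Re}E||\rho^0|/4}$. These terms are therefore analytic for $|\operatorname{Re}E|\le\mu$ and slightly beyond, with norm at most

$$
c\,\frac{\ln(2+|E|)}{1+|E|^2}. \tag{9}
$$

With $\omega=\sqrt{p^2+m^2}$, the term with two poles is

$$
Z^2\int\frac{dp}{2\pi}\,\frac{\cos(p\rho^1)}{2\omega E}\left[\frac{e^{-(\omega-E/2)|\rho^0|}}{2\omega-E}-\frac{e^{-(\omega+E/2)|\rho^0|}}{2\omega+E}\right]. \tag{10}
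$$

The singularity at $E=0$ is removable. Since $\mu/2-m<\kappa_0$, this term also obeys the bound (9) for $0\le\operatorname{Re}E\le\mu$, outside any fixed neighbourhood of $[2,\mu]$.

Put $\gamma=\sqrt{m^2-s/4}$, with $\operatorname{Re}\gamma>0$ on the physical sheet, and $k=i\gamma$. On the upper side of the cut, $k>0$ is the centre-of-mass momentum. Choose a fixed neighbourhood $\mathcal N$ of $[2,\mu]$ so thin that $|\operatorname{Im}k|<\epsilon/4$ in it.

For $E\in\mathcal N$, move the $p$ contour in the first term of Eq. (10) to $\operatorname{Im}p=\epsilon/2$. Because $2\omega-E=4(p^2+\gamma^2)/(2\omega+E)$, only the pole $p=i\gamma$ is crossed. Hence

$$
r_E(\rho)=r_E^{\rm reg}(\rho)+\frac{Z^2}{4E\gamma}\cos(k\rho^1), \tag{11}
$$

where $r^{\rm reg}_E$ is analytic in $E\in\mathcal N$ and in the couplings, and $\|r^{\rm reg}_E\|\le c$.

By Bose symmetry, $V_E$ is even in $\xi$ and in $\xi'$. The last term of Eq. (11) therefore acts as the rank-one kernel $\cos k\xi^1\cos k\xi'^1$. Let $\Gamma_E^{\rm reg}$ be the convergent Bethe–Salpeter series built with $r_E^{\rm reg}$, and define

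$$
g(s)=\frac{Z^2}{8E}\int\Gamma_E^{\rm reg}(\xi,\xi')\cos k\xi^1\cos k\xi'^1=-\frac{\lambda}{8E}+O(z^2).
$$

This function is analytic in $\mathcal N$ and in the couplings, and it is real for real arguments.

Summing the rank-one insertions gives the exact LSZ amplitude, which is $Z^2\Gamma$ on shell, and the exact S-matrix:

$$
A(s)=\frac{8E\,g}{1-g/\gamma},\qquad
e^{2i\delta}=1+\frac{iA}{4Ek}=\frac{k+ig}{k-ig},\qquad
\delta=\arctan\frac gk. \tag{12}
$$

We will also need $\ln D=-\sum_{N\ge1}\frac1N\operatorname{Tr}(\frac12V_Er_E)^N$. Away from $[2,\mu]$ it is analytic and bounded by $|z|$ times the expression (9). Grouping its terms by the number of rank-one insertions continues it into $\mathcal N$:

$$
\ln D=\ln D^{\rm reg}+\ln(1-g/\gamma). \tag{13}
$$

Here $\ln D^{\rm reg}$ is built with $r_E^{\rm reg}$, and is analytic and $O(z)$ throughout $\mathcal N$.

The bound-state equation is $\gamma=g(4m^2-4\gamma^2)$. Any solution is $O(z)$, and by Rouché's theorem there is exactly one, $\gamma_*$. For real couplings it is real and has the sign of $g(4m^2)=-\lambda/16+O(z^2)$.

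By the implicit function theorem, $g(4m^2)$ vanishes on an analytic curve $\lambda=\lambda_c(h)=O(h^2)$. A bound state thus exists precisely when

$$
\lambda<\lambda_c(h),\qquad\text{with}\quad M_B=2\sqrt{m^2-\gamma_*^2}. \tag{14}
$$

For $h\ne0$ this threshold lies in an interacting theory. Regarded as a function of $E$, the phase shift starts at $\delta(2m)=\pi/2$, $0$ or $-\pi/2$ when $\lambda$ is below, at or above $\lambda_c$.

## Pressure

The three terms of the S-matrix formalism are

$$
P_{\varphi,\rm free}=P_0(m),\qquad P_B=\theta(\lambda_c-\lambda)\,P_0(M_B),
$$

$$
P_{\varphi\varphi\text{-int}}=\frac1\pi\int_{2m}^{\mu}dE\,\frac{d\delta}{dE}\,P_0(E)-\frac{|\delta(2m)|}{\pi}\,P_0(2m), \tag{15}
$$

with $\theta(0)=0$. The last term is the threshold correction known from one-dimensional potential scattering [18]. We now derive these terms from Eq. (3), for real couplings and $T\le1$.

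*Graphs that wind at most twice.* We use Lüscher's description of graphs on a cylinder [19]. Each oriented line $e$ carries a winding number $n_e$. Two assignments belong to the same class $\nu$ if they differ by moving vertices through multiples of $b$. The amplitude of a class is $\prod_eC(\Delta x_e+n_eb)$ times the vertex factors, integrated over the plane with one vertex fixed.

Let $|\nu|$ be the minimum of $\sum_e|n_e|$ over the class. The signed crossings of any generic time slice form a representative of $\nu$. Therefore

$$
L\ge\beta|\nu|. \tag{16}
$$

Write $[e]$ for the class with one unit of winding on the line $e$. The classes with $|\nu|\le2$ are:

- (a) $\nu=0$;
- (b) $\nu=[e]$;
- (c) $\nu=2[e]$;
- (d) $\nu=[e]+[e']$, where removing the two distinct lines leaves the graph connected.

The list is complete. By the parity rule no single line disconnects a vacuum graph, and if two lines do, then $[e']=\pm[e]$.

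The four families are also disjoint. The winding numbers of closed paths all vanish in (a), are all even but not all zero in (c), and include $1$ in (b) and (d). A closed path that traverses every line once has odd winding in (b) and even winding in (d).

Family (a) cancels the vacuum term in Eq. (3).

In family (b), cutting $e$ gives a graph of $W_2$. The original graph is thus a ring of $N$ self-energies. The lines that represent $\nu$ are exactly the $N$ ring lines, because one cut cannot split a graph of $\Pi$. Families (b) and (c) therefore sum to $F_1(b)$ and $F_1(2b)$, where

$$
F_1(b)=\sum_{N\ge1}\frac1N(\Pi C)^N(b),\qquad \hat F_1=-\ln\frac{1-s-\hat\Pi}{1-s}.
$$

In family (d), the sum over graphs with a marked pair $\{e,e'\}$ is $\frac12\int W_4\,CC$, with both closing lines displaced by $b$. By Eq. (5), each graph is a ring of $N$ kernels $V$ joined by $N$ pairs of full propagators.

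We must count the pairs that represent the same class. Unroll the ring into an infinite periodic chain. The pairs in question are the two-line cuts that separate its ends, up to translation by $b$. There are three possibilities:

- The cut splits a kernel $V$. This needs both lines, so the cut separates the incoming legs of $V$ from the outgoing ones. That is excluded by the definition of $V$.
- The cut splits a self-energy. This also needs both lines, so the parallel propagator still joins the two ends. That is excluded as well.
- The cut takes one free line from each full propagator of one pair.

Only the last case remains. If the two propagators contain $l$ and $l'$ free lines, we give the marking the weight $1/(Nll')$. These weights add up to one for each graph. Family (d) thus sums to

$$
F_2(b)=\sum_{N\ge1}\frac1N\operatorname{tr}_b\left(\tfrac12V\,GG\right)^N,\qquad \hat F_2=-\ln D,
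$$

where $\operatorname{tr}_b$ is the trace per unit volume with total displacement $b$.

*The remaining graphs.* We first check that the majorants of $F_1$ and $F_2$ are $O(z)$ for $|b|\ge1$. For $N\ge2$ the ring is a convolution of $N$ functions in $L^1\cap L^2$, and it is bounded by $(c|z|)^N$. For $N=1$ in $F_2$, bound the product of the two closing propagators by the mean of their squares. Each square contributes at most

$$
\|V\|\left[G^*(b)^2+\|G^*\|_{L^4}^2\right]\le c|z|.
$$

For $N=1$ in $F_1$, the bound is $\|\Pi\|[C^*(b)+\|C^*\|_{L^2}]$. The same estimates, together with the continuity of translations in $L^p$, show that $F_1$ and $F_2$ are continuous for $b\ne0$.

Now subtract the families (a)–(d) from $\psi_n^\beta$, at fixed vertex positions on the cylinder. By Eq. (4) and the bounds just given, the majorant of the difference is $O(z)$ after integration and summation over $n$. Every remaining graph has $L\ge3\beta$ by Eq. (16). Applying Eq. (7), with $3\kappa_0=\mu$, gives

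$$
P(T)=P_0(1)+F_1(b)+F_1(2b)+F_2(b)+O(ze^{-\mu\beta}). \tag{17}
$$

*Evaluation of the rings.* Since $f_\beta'(E)=-EK_0(\beta E)/\pi$, Fourier inversion for a radial function takes the form

$$
F(b)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}dE\,f'_\beta(E)\,\hat F(E).
$$

We have $|f'_\beta|\le c|E|^{1/2}e^{-\beta\operatorname{Re}E}$, and both transforms decay at least as fast as the expression (9). The contour can therefore be moved to $\operatorname{Re}E=\mu$, where it contributes $O(ze^{-\mu\beta})$.

For $F_1$ the shift leaves a loop around $E=1$ and $E=m$. By the argument principle it gives $f_\beta(m)-f_\beta(1)$. The terms $j\ge3$ of Eq. (2) change by $O(ze^{-\mu\beta})$ when the mass changes from $1$ to $m$. Hence

$$
P_0(1)+F_1(b)+F_1(2b)=P_0(m)+O(ze^{-\mu\beta}). \tag{18}
$$

For $F_2$ the shift leaves a contour $\mathcal C\subset\mathcal N$. It runs clockwise around $[2,\mu]$ from $\mu-i0$ to $\mu+i0$, and keeps a fixed distance from $E=2$. The analytic term of Eq. (13) integrates to zero.

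On $\mathcal C$ we have $\ln(1-g/\gamma)=O(z)$ and $2\operatorname{Re}E>\mu$. We may thus replace $f_\beta$ by $P_0$ within the same error:

$$
F_2(b)=\Phi+O(ze^{-\mu\beta}),\qquad
\Phi=\frac1{2\pi i}\int_{\mathcal C}dE\,P_0'(E)\ln\Big(1-\frac g\gamma\Big). \tag{19}
$$

Now collapse $\mathcal C$ onto the real axis. The singularities are only logarithmic. On the upper side, the imaginary part of the logarithm is $-\pi$ between $M_B$ and $2m$ when the bound state exists, is $-\delta$ above $2m$, and vanishes elsewhere. Therefore

$$
\Phi=\theta(\lambda_c-\lambda)\left[P_0(M_B)-P_0(2m)\right]-\frac1\pi\int_{2m}^\mu dE\,\delta\,P_0' .
$$

On the other hand, integrating Eq. (15) by parts gives

$$
P_{\varphi\varphi\text{-int}}=-\theta(\lambda_c-\lambda)P_0(2m)+\frac1\pi\Big[\delta(\mu)P_0(\mu)-\int_{2m}^\mu dE\,\delta\,P_0'\Big]. \tag{20}
$$

Comparing the two expressions, we find the identity

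$$
P_B+P_{\varphi\varphi\text{-int}}=\Phi+\delta(\mu)P_0(\mu)/\pi. \tag{21}
$$

Its last term is $O(ze^{-\mu\beta})$. The identity itself holds at every temperature. Its right-hand side is analytic in the couplings, because $\mathcal C$ is fixed and $|g/\gamma|<1/2$ on it. Equations (17)–(21) prove our main result.

**Theorem.** *For the theory (1) and every $\mu\in[5/2,3)$ there are constants $z_*,c>0$ such that, for real couplings with $|z|<z_*$ and all $0<T\le1$,*

$$
\boxed{\ \left|P(T)-P_{\varphi,\rm free}-P_B-P_{\varphi\varphi\text{-int}}\right|\le c\,|z|\,e^{-\mu/T}\ } \tag{22}
$$

*The same constant applies below, at and above $\lambda_c$. For every $T>0$, both $P(T)$ and $P_B+P_{\varphi\varphi\text{-int}}$ are analytic in $\lambda$ and $h$ throughout this region, including the critical curve.*

Since $m=1+O(z)$, the ratio $\mu/m$ can be brought arbitrarily close to 3. This is the order at which three-particle scattering enters.

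Equation (20) also quantifies the cancellation. The bracket is continuous in $\lambda$, so the scattering term jumps by $-P_0(2m)$ exactly when $P_B$ jumps by $+P_0(2m)$. Moreover $|\delta|<\pi/2$ above threshold, so for $\lambda<\lambda_c$

$$
-\tfrac32P_0(2m)<P_{\varphi\varphi\text{-int}}<-\tfrac12P_0(2m).
$$

## One-loop model in 3+1 dimensions

The contour argument also sharpens the results of Refs. [4,5] within their own model. In this section $P_0$ is the ideal pressure in three space dimensions. The amplitude is $A_0^U=1/D$, with

$$
D(s)=-\frac1\lambda-\Sigma(s),\qquad
\Sigma(s)=\frac1{32\pi^2}\int_{4m^2}^\infty ds'\sqrt{1-\frac{4m^2}{s'}}\left(\frac1{s'-s}-\frac1{s'}\right),
$$

and the critical coupling is $\lambda_c=-16\pi^2$.

For $\lambda<0$ put $\chi(E)=-\frac1\pi\arg D(E^2+i0)$. This function equals 1 between $M_B$ and $2m$, and vanishes elsewhere below threshold. Above threshold, $0<\chi<1$ and $\chi'=\delta'/\pi$. Integration by parts gives

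$$
P_B+P^U_{\varphi\varphi\text{-int}}=-\int_0^\infty dE\,\chi\,P_0'
=\frac1{2\pi i}\Big(\int_0^{\infty e^{i\pi/4}}-\int_0^{\infty e^{-i\pi/4}}\Big)dE\,P_0'(E)\ln D(E^2). \tag{23}
$$

At $\lambda_c$ itself, this assigns the threshold state its usual weight $1/2$. The rotation of the contours is allowed because $\operatorname{Im}\Sigma\ne0$ for nonreal $s$, and $P_0'$ decays exponentially in the sector.

On the two rays $s$ is imaginary, so $\operatorname{Re}\Sigma\le0$. Hence $\operatorname{Re}D\ge\operatorname{Re}(-1/\lambda)$. The pressure is therefore analytic in the whole half-plane $\operatorname{Re}\lambda<0$, at every temperature.

For $\lambda<\lambda_c$, the effective weight of the bound state is

$$
\zeta=\frac{P_B+P^U_{\varphi\varphi\text{-int}}}{P_B}=\int_{M_B}^\infty dE\,\chi(E)\,\frac{-P_0'(E)}{P_0(M_B)} .
$$

It is an average of $\chi$ with a positive normalized weight. This proves $0<\zeta<1$ for all such $\lambda$ and all $T$, as observed numerically in Refs. [4,5].

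At large energy, $\Sigma=[i\pi-\ln(s/m^2)+2+o(1)]/32\pi^2$, so $\chi\sim1/\ln(s/m^2)$. In the variable $y=E/T$, the weight converges as $T\to\infty$, is bounded by a constant times $y$, and decays exponentially. The region $y<\sqrt{m/T}$ has weight $O(m/T)$. Outside it, $\chi(Ty)\ln(T/m)$ is bounded and tends to $1/2$. Dominated convergence gives

$$
\zeta\sim\frac1{2\ln(T/m)}\qquad(T\to\infty). \tag{24}
$$

The saturation of $\zeta$ at a finite value suggested in Ref. [5] thus does not persist at asymptotically high temperature.

## Summary

We have derived the two-body S-matrix formula for the pressure from the full diagrammatic series of a continuum relativistic QFT. The derivation includes the crossed channels, the mass shift and the bound state. The error is of three-particle size, up to an arbitrarily small loss in the exponent, and it is uniform as the binding energy goes to zero. The singularities of the bound-state and scattering terms cancel completely, so their sum is analytic at the critical coupling.

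The theorem is restricted to 1+1 dimensions, weak coupling and the interaction (1). In 3+1 dimensions our statements concern only the one-loop unitarized model, where we have proved analyticity, the bounds $0<\zeta<1$ and the logarithmic decay of $\zeta$. Extending Eq. (22) to the next order would require the three-body kernel and control of its forward singularities [10,11].
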